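# Errors on errors and the tolerance in global PDF fits: guaranteed coverage

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive a tolerance that accounts for uncertain systematic errors in a linearised global PDF fit of any size and structure. The quoted variances follow the gamma variance model, with relative errors on errors $r_j$. For each observable, the tolerance is computed from the quoted errors and leaves the best fit unchanged. We prove that it gives at least 68.27% coverage for all $r_j<1/2$, whatever the true variances, and we give the corresponding result at higher confidence levels. When no single source matters much, we show under explicit conditions that the coverage becomes exact, to all orders in $r_j$. We also discuss the consequences for the size of the tolerance and for the strong coupling.

*Keywords:* QCD, Parton Distribution Functions, Systematic Uncertainties

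## 1. History of the tolerance

Hessian uncertainties on parton distribution functions (PDFs) have long been defined by $\Delta\chi^2=T^2$ with $T^2>1$ [1]. MSTW08 [2] introduced a dynamical choice of $T$. In MSHT20 [3] this gives $T^2\sim10$, and $\alpha_S(M_Z^2)=0.1174\pm0.0013$ at NNLO with $\Delta\chi^2=17$ [4]. Closure tests [5] indicate that the parameterisation is not the reason for these large values. The CT25 analysis [6] found that the dynamical tolerance depends on how the data are grouped.

One candidate explanation is that systematic errors are themselves uncertain. Cowan's gamma variance model [7] describes this, and Reader [8] applied it in the MSHT framework. The recent MSHT review [9] suggests that imperfectly known errors may call for $T^2\sim2$–$5$. It notes that this estimate comes from simplified cases and single data sets, and not from a global fit.

Two studies have appeared since. Reader, Cridge, Harland-Lang and Thorne [10] examine Student-distributed systematics using pseudodata, expansions in $r$ and several real data sets. Canonero et al. [11] fit the HERA data with the full gamma variance likelihood, and widen all intervals by a common leading-order Bartlett factor [12]. To our knowledge, neither approach comes with a coverage guarantee at finite $r$.

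The effect of estimated weights is also an old topic in statistics. Limits for many measurements go back to Cochran [13] (see also [14]), and leading-order corrections to Meier [15] and to Kenward and Roger [16]. For a weighted mean, Sinha [17] found an exactly unbiased variance estimator and Rukhin [18] constructed conservative intervals.

Here we replace the estimate of [9] by a formula with proven coverage for an arbitrary linearised fit. We start from an unbiased estimator in the spirit of [17]. The new step is to maximise it over enlargements of one quoted error at a time, which turns unbiasedness into a coverage guarantee. A similar maximisation over neighbouring inputs is used, for a different purpose, in [19].

## 2. The linearised global fit

We write the data as $d=A\theta+e$. The parameters $\theta$ describe the PDFs and may include $\alpha_S$, and $A$ has full column rank. The quoted covariance matrix is

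$$
V(v)=V_0+\sum_{j=1}^M v_jB_j . \tag{1}
$$

Here $V_0$ is positive definite and contains the exactly known errors. Each $B_j$ is a known positive semidefinite matrix, and $v_j$ is the quoted variance of source $j$.

A standard nuisance parameter has $B_j=b_jb_j^T$, and may be shared between experiments. A partially correlated source has higher rank. An uncertain degree of correlation can be described by giving separate variances to the correlated and decorrelated parts of a source.

The true variances $\sigma_j^2>0$ are fixed and unknown, and $e$ is Gaussian with mean zero and covariance $V(\sigma^2)$. As in [7], the ratios $u_j=v_j/\sigma_j^2$ are independent of each other and of $e$, with densities

$$
f_j(u)=\frac{k_j^{k_j}}{\Gamma(k_j)}\,u^{k_j-1}e^{-k_ju},\qquad k_j=\frac1{4r_j^2}. \tag{2}
$$

All probabilities refer to fluctuations of both $e$ and $v$.

The fit minimises the usual $\chi^2$ built from $V(v)$. For an observable $X=g^T\theta$ with $g\ne0$, it gives $\hat X=w^Td$ with Hessian variance

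$$
R(v)=g^T(A^TV^{-1}A)^{-1}g=\min_{A^Tw=g}w^TV(v)\,w , \tag{3}
$$

where $w$ is the minimiser. The shares of this variance are

$$
p_0=\frac{w^TV_0w}{R},\qquad p_j=\frac{v_j\,w^TB_jw}{R}=\frac{\partial\ln R}{\partial\ln v_j},\qquad\sum_{j=0}^Mp_j=1 . \tag{4}
$$

Given $v$, the error $\hat X-X$ is Gaussian with variance $w^TV(\sigma^2)w$. Setting $u_0=1$, the profiled $\Delta\chi^2$ at the true value of $X$ is therefore

$$
\Delta\chi^2=\frac{(\hat X-X)^2}{R}=Z^2S,\qquad S=\sum_{j=0}^M\frac{p_j}{u_j}, \tag{5}
$$

where $Z$ is standard normal and independent of $v$. The ideal tolerance would be $T^2=S$, but $S$ is unknown. Moreover, each $p_j$ depends on all the $u_l$, since the fit gives extra weight to data whose errors are underestimated.

Let $v^{j,x}$ denote $v$ with $v_j$ replaced by $xv_j$. The shares obey

$$
\frac{p_j(v)}{\omega(x)}\le p_j(v^{j,x})\le\omega(x)\,p_j(v),\qquad\omega(x)=\max(x,1/x). \tag{6}
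$$

To see this, note from (3) that $R$ is nondecreasing and concave in $v_j$. Hence $p_j/v_j=\partial_jR/R$ is nonincreasing in $v_j$. Next write $B_j=LL^T$ and $V_-=V(v^{j,0})$. The nuisance parameter form of the $\chi^2$ gives

$$
\frac1R=\min_{g^T\theta=1,\;\lambda}\Big[(A\theta-L\lambda)^TV_-^{-1}(A\theta-L\lambda)+\frac{|\lambda|^2}{v_j}\Big],
$$

so $1/R$ is concave in $1/v_j$. Its derivative with respect to $1/v_j$ is $v_jp_j/R$, which is therefore nondecreasing in $v_j$. So is $v_jp_j$, and the two monotonicity properties give (6).

## 3. A tolerance with guaranteed coverage

Fix a number of standard deviations $z\ge1$ and put $m=(1+z^2)/2$. We assume that $k_j>m$ for all $j$. This means $r_j<1/2$ at 68.27% confidence, and it holds for $r_j\le0.367$ at 90% and for $r_j\le0.321$ at 95%. Define

$$
J_z(v)=p_0(v)+\sum_{j=1}^M\int_0^1 p_j(v^{j,x})\,d\mu_j(x),\qquad
d\mu_j=\frac{k_j^m}{\Gamma(m)}\,x^{k_j-m-1}(1-x)^{m-1}dx , \tag{7}
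$$

and

$$
T_z^{2m}(v)=\max_{1\le j\le M}\ \sup_{y\ge1}\ J_z(v^{j,y}). \tag{8}
$$

Only $A$, $g$, the quoted errors and the $r_j$ enter. Each $\mu_j$ has finite mass, so $J_z$ is continuous and bounded and $T_z$ is finite. By (6) and $\int x\,d\mu_j=E[u_j^{1-m}]\ge1$, we also have $J_z\ge1$.

Our main result is that, **for every fit of the form of Section 2, every observable and all true values $\theta$ and $\sigma_j^2$,**

$$
\boxed{\;P\big(\Delta\chi^2\le z^2T_z^2\big)\ \ge\ 2\Phi(z)-1\;} \tag{9}
$$

where $\Phi$ is the standard normal distribution function. For $z=1$ we drop the subscript, and (9) says that $\hat X\pm T\sqrt R$ covers with probability at least $2\Phi(1)-1\simeq68.27\%$. The proof has three steps.

First, for any measurable $H\ge0$,

$$
E\big[u_j^{-m}H(v)\big]=E\int_0^1H(v^{j,x})\,d\mu_j(x). \tag{10}
$$

This is an integrated form of the Stein identity for the gamma distribution [20]. Dropping the index $j$, we have $e^{-kt}=\frac{k^m}{\Gamma(m)}\int_t^\infty(u-t)^{m-1}e^{-ku}du$, and so

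$$
t^{-m}f(t)=\frac{k^m}{\Gamma(m)}\int_t^\infty t^{-m}\Big(\frac tu\Big)^{k-1}(u-t)^{m-1}f(u)\,du .
$$

We multiply by $H$ evaluated at $v_j=\sigma_j^2t$, integrate over $t$, exchange the integrals and put $t=xu$. Averaging over the other variances gives (10). Taking $m=1$ and $H=p_j$ shows that $E[J]=E[S]=E[\Delta\chi^2]$ exactly.

Second, Jensen's inequality gives $S^m\le\sum_jp_ju_j^{-m}$. Applying (10) with $H=p_j/T_z^{2m}$,

$$
E\Big[\frac{S^m}{T_z^{2m}}\Big]\le E\bigg[\frac{p_0(v)}{T_z^{2m}(v)}+\sum_{j=1}^M\int_0^1\frac{p_j(v^{j,x})}{T_z^{2m}(v^{j,x})}\,d\mu_j(x)\bigg].
$$

For $x\le1$, the point $v$ is reached from $v^{j,x}$ by enlarging one variance by $y=1/x$. By (8), every denominator on the right is therefore at least $J_z(v)$. The numerators add up to $J_z(v)$, so

$$
E\big[(S/T_z^2)^m\big]\le1. \tag{11}
$$

Third, put $Y=(S/T_z^2)^m$. By (5), the probability of missing the true value is $2E[h(Y)]$, where

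$$
h(t)=1-\Phi\big(zt^{-1/(2m)}\big),\qquad h(0)=0 .
$$

With $a=zt^{-1/(2m)}$, the derivative $h'(t)$ is a positive constant times $a^{2m+1}e^{-a^2/2}$. Thus $h$ is convex up to the point $t_*$ where $a^2=2m+1$, and concave beyond it. Since $z^2=2m-1$, we have $t_*<1$. The tangent $\ell$ at $t=1$ therefore lies above $h$ on $[t_*,\infty)$. At the origin, the standard lower bound on the Gaussian tail gives

$$
\ell(0)=1-\Phi(z)-\frac{z\,\Phi'(z)}{1+z^2}\ge0 .
$$

By convexity, $\ell$ lies above $h$ on $[0,t_*]$ as well. Since $\ell$ is increasing, (11) gives $E[h(Y)]\le\ell(1)=1-\Phi(z)$. This proves (9).

## 4. Evaluation from the Hessian

From now on we take $z=1$, so that $d\mu_j=k_jx^{k_j-2}dx$. If all $r_j\le r<1/\sqrt8$, inserting (6) in (7) gives

$$
J\le p_0+\sum_{j=1}^M\frac{p_j}{1-8r_j^2},\qquad 1\le T^2\le K\equiv\frac1{1-8r^2}. \tag{12}
$$

It is also safe to overestimate the $r_j$, provided they stay below $1/2$. Term $j$ of $J$ is the average of the nonincreasing function $p_j(v^{j,x})/x$ with density $k_jx^{k_j-1}$, and this average grows as $k_j$ decreases.

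For standard sources, $B_j=b_jb_j^T$, no refitting is needed. Introduce nuisance parameters $\lambda_j$ with penalties $\lambda_j^2$, and let $C$ be the joint post-fit covariance matrix of $X$ and the $\lambda_j$. The post-fit variances of $\lambda_j$ with $X$ free and with $X$ fixed are

$$
\rho_j=C_{jj},\qquad\tilde\rho_j=C_{jj}-C_{Xj}^2/C_{XX}.
$$

Multiplying $v_j$ by $x$ changes one penalty to $\lambda_j^2/x$. The Sherman–Morrison formula then gives

$$
C_{ab}\to C_{ab}+\frac{\xi\,C_{aj}C_{jb}}{1-\xi\rho_j},\qquad\xi=1-\frac1x, \tag{13}
$$

after which $\lambda_j$ is divided by $\sqrt x$ to restore its unit penalty. In particular,

$$
\frac{R(v^{j,x})}{R(v)}=\frac{x+(1-x)\tilde\rho_j}{x+(1-x)\rho_j}.
$$

Differentiating as in (4), we find $p_j=\rho_j-\tilde\rho_j$ and

$$
J=p_0+\sum_{j=1}^Mp_j\tau_j,\qquad
\tau_j=\int_0^1\frac{k_jx^{k_j-1}\,dx}{[x+(1-x)\rho_j]\,[x+(1-x)\tilde\rho_j]} . \tag{14}
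$$

The tolerance follows from $M$ one-dimensional scans of (14), using (13) with $x=y\ge1$.

For small $r_j$ we have $\tau_j=1+4r_j^2(2-\rho_j-\tilde\rho_j)+O(r_j^4)$, a correction of the type found in [15, 16]. A source that the data do not constrain has $\tau_j\simeq1$. The tolerance is raised by sources that both contribute to the error on $X$ and are strongly constrained by the fit.

## 5. Uncertainty investigations – exact coverage for many sources

We now ask whether (8) is larger than it needs to be. Let

$$
\epsilon=\max_j\frac{R(v^{j,\infty})}{R(v^{j,0})}-1
$$

be the largest relative change in the Hessian variance between fixing one nuisance parameter and freeing it. Consider a sequence of fits with standard sources and $r_j\le r$, in which one of the following holds:

- **(a)** $r<1/\sqrt8$, and $\epsilon\to0$ in probability;
- **(b)** $r<1/2$, $V(\sigma^2)\preceq\Lambda V_0$ for a fixed $\Lambda$, and $\epsilon\,(1+\ln M)^4\to0$ in probability.

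In both cases we will show that

$$
\frac{T^2}{S}\to1\ \text{ in probability},\qquad\frac{\hat X-X}{T\sqrt R}\to N(0,1)\ \text{ in distribution}. \tag{15}
$$

The $r_j$ need not tend to zero. The tolerance thus approaches the ideal value $S$, and reducing it by any fixed factor leads to undercoverage.

In the proof, $k=1/(4r^2)$, and a prime denotes evaluation at $v^{j,x}$. All bounds are uniform in $j$ and $x>0$, on the event $\epsilon\le1$.

We first show that the shares are stable. Let $R_-$ and $w_-$ be the minimum and minimiser of (3) at $v_j=0$, and let $\|\cdot\|$ be the norm defined by $V_-$. Both $R$ and $R'$ lie in $[R_-,(1+\epsilon)R_-]$. Concavity gives $v_j\partial_jR\le R-R_-$, so $p_j,p_j'\le\epsilon$. Likewise $p_l\le\epsilon$ for every $l\ge1$.

Since $w_-$ is the minimiser, $\|w-w_-\|^2=\|w\|^2-R_-\le\epsilon R_-$, and the same holds for $w'$. Hence

$$
\|w-w'\|\le2\sqrt{\epsilon R_-},\qquad\sum_{l\ne j}|p_l-p_l'|\le7\sqrt\epsilon . \tag{16}
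$$

The second bound includes $l=0$. It follows from the Cauchy–Schwarz estimate $\sum_{l\ne j}|Rp_l-R'p_l'|\le\|w-w'\|\,\|w+w'\|$.

Next we show that $J$ is stable. The nuisance block of $C$ is the inverse of the identity plus a positive semidefinite matrix, so its eigenvalues lie in $[0,1]$. Therefore $\sum_{l\ne j}C_{lj}^2\le\rho_j(1-\rho_j)$, and (13) gives $\sum_{l\ne j}|\rho_l'-\rho_l|\le1$. The same argument applies with $X$ fixed. Writing $D_l=|\rho_l'-\rho_l|+|\tilde\rho_l'-\tilde\rho_l|$, we obtain $\sum_{l\ne j}p_lD_l\le2\epsilon$.

Term $j$ of (7) is at most $\epsilon k/(k-1)$ both before and after the rescaling. Thus

$$
|J'-J|\le7\sqrt\epsilon\,\max_{l\ne j}\tau_l'+\sum_{l\ne j}p_l|\tau_l'-\tau_l|+\frac{\epsilon k}{k-1}, \tag{17}
$$

where $\tau_0=1$ and $D_0=0$. We bound the $\tau_l$ separately in the two cases.

- In case (a), $\tau_l'\le K$. Splitting the integral (14) at any $\delta\in(0,1)$ gives $|\tau_l'-\tau_l|\le K\delta^{k-2}+\delta^{-3}D_l$.
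- In case (b), a post-fit variance is at least the reciprocal of the corresponding diagonal Hessian entry. So $\rho_l,\tilde\rho_l\ge1/(1+\Lambda u_l)$, and for $l\neq j$ this also holds after rescaling. With $U=\max_l(1+\Lambda u_l)$, we get $\tau_l'\le U^2$ and $|\tau_l'-\tau_l|\le U^3D_l$. Since $E[e^{u_l/2}]\le2$, we have $U=O(1+\ln M)$ in probability.

In both cases (17) gives $\sup_{j,x}|J'-J|\to0$ in probability. In particular $T^2-J\to0$.

It remains to compare $J$ with $S$, for which we need a moment bound. Let $\bar p_l$ be $p_l$ evaluated at $v_l=\sigma_l^2$, which is independent of $u_l$. By (6), $\bar p_l/\omega(u_l)\le p_l\le\omega(u_l)\bar p_l$. The first inequality gives $E[\bar p_l]\le E[\omega(u_l)]\,E[p_l]$. The second then gives, for any $G\ge0$,

$$
E\sum_{l\ge1}p_l\,G(u_l)\le\Big(1+\frac k{k-1}\Big)\max_lE\big[\omega(u_l)G(u_l)\big]. \tag{18}
$$

Note that $E[u_l^s]$ is bounded uniformly in $k_l\ge k$ for each fixed $s>-k$.

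- In case (a), put $\tilde S=\sum_lp_l\min(1/u_l,N_0)$ with a cutoff $N_0\ge1$. By (16), $|\tilde S'-\tilde S|\le8N_0\sqrt\epsilon$. By (18), $E[S-\tilde S]=O(N_0^{-\eta})$ for any $0<\eta<k-2$. Also $J\le K$.
- In case (b), put $\tilde S=S=w^TV(\sigma^2)w/R$. Since $V(\sigma^2)\preceq\Lambda V_-$, (16) gives $|\tilde S'-\tilde S|=O(\sqrt\epsilon)$. Also $J^2\le p_0+\sum_lp_l(1+\Lambda u_l)^4$, so $E[J^2]$ is bounded by (18).

Now let $\psi$ be $\tilde S-J$ truncated to the interval $[-1,1]$. Applying (10) to the positive and negative parts of $p_l\psi$ gives

$$
\big|E[(S-J)\psi]\big|\le E\Big[J\,\sup_{j,x}|\psi'-\psi|\Big]\to0 ,
$$

because the supremum is at most 2 and tends to zero in probability, while $E[J^2]$ is bounded. Consequently

$$
E\min\big(|\tilde S-J|,\,|\tilde S-J|^2\big)=E[(\tilde S-J)\psi]\le E[S-\tilde S]+o(1).
$$

Letting $N_0\to\infty$ in case (a), we conclude that $S-J\to0$ in probability in both cases. Together with $T^2-J\to0$, $J\ge1$ and (5), this proves (15).

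## 6. Implications for the tolerance and for $\alpha_S(M_Z^2)$

As an illustration, consider the average of $N$ independent measurements. Each has statistical variance $s>0$, true systematic variance 1 and the same $r<1/2$. Here $1/R=\sum_l(s+u_l)^{-1}$, so $\epsilon=O(1/N)$ in probability and case (b) applies. The law of large numbers for $S$ gives

$$
T^2\to(1+s)\,\frac{E[(s+u)^{-2}]}{E[(s+u)^{-1}]}. \tag{19}
$$

For $r<1/\sqrt8$ and $s\to0$, this tends to $1/(1-8r^2)$, the classical value for a weighted mean [13, 14]. The constant in (12) therefore cannot be lowered. For $r\ge1/\sqrt8$ the limit is infinite, so no constant tolerance serves all fits, although (8) remains finite and valid for each of them.

Adapting to the fit can make a large difference. At $r=1/\sqrt8$ and $s=1$, (19) equals $4(3I-1)/(1-2I)\simeq1.21$, where $I=\int_0^\infty e^{-2u}(1+u)^{-1}du\simeq0.3613$.

The pseudodata in [8, 10] are generated differently. The quoted errors are held fixed, and the systematic shifts are drawn from Student distributions. The shares in (5) are then constant, and $E[S]=p_0+\sum_{j\ge1}p_j/(1-4r_j^2)$. By the third step of Section 3, this value of $T^2$ guarantees 68.27% coverage in that ensemble.

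The Student ensemble reproduces the distribution of each pull in the model (2), but not its correlation with the fit weights. For $r=0.3$ in the example above with $s\to0$, it suggests $T^2=1.56$, whereas (2) requires $3.57$. The smaller value would cover only 49% of the time.

We can now make the estimate of [9] precise for the model (2). The table gives the bound (12), which holds for every observable in every linearised fit. It also gives the resulting uncertainty on the strong coupling, using the quadratic profile of [4], for which $\sqrt R\simeq0.0013/\sqrt{17}$.

| All $r_j$ at most | Sufficient $T^2$ | Sufficient $\delta\alpha_S(M_Z^2)$ |
|---|---|---|
| 0.25 | 2 | 0.00045 |
| 0.30 | 3.6 | 0.00060 |
| 0.316 | 5 | 0.00071 |
| 1/3 | 9 | 0.00095 |

Errors on errors alone can require $T^2=10$ only if some $r_j\ge0.335$, and $\Delta\chi^2=17$ only if some $r_j\ge0.342$. For values near $0.4$, as found for two ATLAS data sets in [8], the answer depends on the fit, and (8) supplies it. Unlike the dynamical tolerance, (8) does not depend on how the points are grouped into data sets.

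The table is not a new determination of $\alpha_S(M_Z^2)$, since it assumes that errors on errors are the only defect of the fit. Our results do not cover non-linearity, undeclared systematic effects or missing higher orders that are absent from (1). A source with $r_j\ge1/2$, such as those considered in [11], can be included only by freeing its nuisance parameter and adding it to $\theta$, provided $A$ keeps full rank. When one source dominates, $T$ can be conservative. We have not evaluated (8) for the MSHT20 fit, which would require its full post-fit covariance matrix. Nor do we claim that our intervals are shorter than those from the modified likelihood of [11].

## 7. Summary

The tolerance due to errors on errors had previously been estimated from examples and leading-order expansions. We have given an explicit tolerance, Eq. (8), for any observable in any linearised global fit, and proved that it attains at least the nominal coverage. At 68% confidence this holds for all $r_j<1/2$, with no expansion in $r_j$ and no condition on the number of data points or sources. For standard nuisance parameters it is obtained from the post-fit covariance matrix of the existing fit. Under the conditions of Section 5 it converges to the value one would use if the true errors were known. Evaluating it in a global fit would bound the part of the present tolerance that uncertain systematic errors can explain.
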